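\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\RM}{RM}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Sharp Bound for Binary Divisible Codes and its Optimal Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
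\subjclass[2020]{94B05, 94B65, 05D05}
\keywords{divisible code, triply even code, Reed--Muller code, Schur power, intersecting family}

\begin{document}

\begin{abstract}
We determine the largest possible rate of a binary linear code whose weights are all divisible by $2^e$. For $e\geq 2$, such a code of length $n$ has dimension at most $(e+2)n/2^{e+1}$. This bound is sharp, and it improves Ward's divisible code bound by a factor that tends to $2$. We then show that for $e\geq 3$ the optimal codes are exactly the direct sums of copies of the Reed--Muller code $\RM(1,e+1)$. Finally, we derive sharp bounds for Schur powers of binary codes and for the supports of Reed--Muller codewords.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many of the best linear codes have the property that all of their weights share a common divisor. Ward initiated the systematic study of these \emph{divisible codes} in \cite{ward81}; see \cite{kurz,ward01} for surveys. Divisibility is often forced by optimality, as in the recent proofs of Ward's conjecture on Griesmer codes \cite{dengzhang,zhang}. It is also required in applications. For instance, binary codes with weights divisible by $8$, called triply even, arise as structure codes of framed vertex operator algebras \cite{bm,lamyamauchi}.

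A basic question is how many dimensions divisibility costs. For binary codes and the divisors $2$ and $4$ the answer is classical: an even code has dimension at most $n-1$, a doubly even code has dimension at most $n/2$, and both bounds are sharp. The picture is different for the divisor $2^e$ with $e\geq3$. Ward's bound \cite{ward92} limits the rate to $(e+1)/2^e$, while direct sums of first order Reed--Muller codes have rate only $(e+2)/2^{e+1}$. Liu \cite{liu} obtained a sharp bound, with uniqueness of the optimal code, under the hypothesis that a certain weight occurs in the code. Betsumiya and Munemasa \cite{bm} classified the maximal triply even codes of length $48$. To our knowledge, the largest rate has not been determined for any $e\geq 3$.

In this paper we solve this problem for every $e$. We prove, with no further hypothesis, that a binary $[n,k]$ code with weights divisible by $2^e$, $e\geq 2$, satisfies
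\[
k\leq \frac{e+2}{2^{e+1}}\,n,
\]
which is Theorem \ref{thm:main}. In Theorem \ref{thm:char} we show that for $e\geq 3$ equality holds only for direct sums of copies of $\RM(1,e+1)$.

One step of our proof resembles the method that Byrne and Weger \cite{bw} used in the Lee metric. They apply Plotkin's averaging argument to a small, well-chosen subcode, and they evaluate the average one coordinate at a time, according to the type of the coordinate. We apply Plotkin's argument to a smallest subcode that distinguishes a given coordinate from all others. Divisibility then forces this subcode to be large, unless the coordinate is repeated many times. To turn this local information into a bound on $k$, we write the dimension itself as an average, taken over the translates of the lexicographic order. The contribution of each coordinate is then the density of a set family, which is controlled by a theorem of Brace and Daykin \cite{bd}. That theorem is the only external result needed for our two main theorems.

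The paper has the following structure. Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:init} contains the averaging argument on subcodes. In Section \ref{sec:overview} we review the known bounds and constructions. In Section \ref{sec:new} we prove the new bound and characterize its optimal codes. Section \ref{sec:further} applies the method to Schur powers, to Reed--Muller codewords and to other fields of even order.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, a code is a linear subspace $\cC\subseteq\F_2^n$. If it has dimension $k\geq 1$, we call it an $[n,k]$ code. We write $[n]=\{1,\ldots,n\}$, and we denote by $\one$ the all-one vector, by $\wt$ the Hamming weight and by $c*c'$ the coordinatewise product. Thus
\begin{equation}\label{eq:sum}
\wt(c+c')=\wt(c)+\wt(c')-2\wt(c*c').
\end{equation}
The support of a code is the union of the supports of its words. Two codes are equivalent if they differ by a permutation of the coordinates.

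\begin{definition}
A code is \emph{$\Delta$-divisible} if the weight of each of its words is a multiple of $\Delta$. Throughout, $\Delta=2^e$ with $e\geq 1$. We denote by $K_e(n)$ the largest dimension of a $2^e$-divisible code of length $n$.
\end{definition}

For $X\subseteq[n]$ with complement $\overline X$, let $\cC^X$ be the restriction of $\cC$ to $X$, and let $\cC_X$ be the subcode of words whose support lies in $X$. We regard both as codes of length $|X|$. Then $\cC_X\subseteq\cC^X$ and
\begin{equation}\label{eq:rank}
\dim\cC^X+\dim\cC_{\overline X}=k.
\end{equation}
A non-zero word $b\in\cC$ is \emph{minimal} if $\dim\cC_{\supp(b)}=1$. By induction on the weight, every codeword is a sum of minimal codewords with pairwise disjoint supports.

We fix a $k\times n$ generator matrix of $\cC$ and identify each codeword $c$ with a linear form on $\F_2^k$, so that its entry in a coordinate with column $P$ is $c(P)$.

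\begin{definition}
The \emph{multiplicity} $\mu(P)$ of $P\in\F_2^k$ is the number of columns equal to $P$. We set
\[
S=\{P\neq 0\mid \mu(P)>0\},\qquad S^+=S\cup\{0\}.
\]
The \emph{multiplicity type} of $\cC$ is $(n_0,n_1,\ldots)$, where $n_i$ is the number of $P\in S$ for which $\mu(P)$ is an odd multiple of $2^i$. The code is \emph{projective} if its columns are non-zero and distinct.
\end{definition}

The multiplicity type will play the role that the support subtype has in \cite{bw}. Note that the affine hull $\aff(S^+)$ is $\F_2^k$, and that
\begin{equation}\label{eq:type}
\sum_{i\geq0}2^in_i\leq n.
\end{equation}

The Reed--Muller code $\RM(1,m)$ is the $[2^m,m+1]$ code of all affine functions on $\F_2^m$. Its non-constant words have weight $2^{m-1}$, and $\wt(u*v)=2^{m-2}$ whenever $\one,u,v$ are linearly independent. Any projective $[2^m,m+1]$ code that contains $\one$ is equivalent to $\RM(1,m)$, since its columns fill an affine hyperplane. The simplex code of dimension $m$ has length $2^m-1$ and constant weight $2^{m-1}$.

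\section{Initial Observations}\label{sec:init}

Each coordinate in the support of a code $\cD$ is non-zero in exactly half of its words. This gives the identity behind the Plotkin bound \cite{plotkin}:
\begin{equation}\label{eq:plotkin}
\sum_{c\in\cD}\wt(c)=2^{\dim\cD-1}\,|\supp(\cD)|.
\end{equation}
We will apply it to the following subcodes.

\begin{definition}
Let $P\in S$. A subcode $\cD\subseteq\cC$ \emph{separates} $P$ if for every $Q\in S^+\setminus\{P\}$ there is a word $c\in\cD$ with $c(Q)\neq c(P)$. The \emph{separation number} $\sigma(P)$ is the least dimension of such a subcode.
\end{definition}

Since $\cC$ itself separates $P$, we have $1\leq\sigma(P)\leq k$. The next lemma is a form of a standard property of divisible codes (see \cite{kurz}).

\begin{lemma}\label{lem:sep}
Let $\cC$ be $2^e$-divisible and let $P\in S$. Then $2^e$ divides $2^{\sigma(P)-1}\mu(P)$. In particular, if $\mu(P)$ is an odd multiple of $2^i$, then $\sigma(P)\geq e+1-i$.
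\end{lemma}

\begin{proof}
Let $\cD$ be a subcode of dimension $s=\sigma(P)$ that separates $P$. Taking $Q=0$ in the definition, we see that $\cD_0=\{c\in\cD\mid c(P)=0\}$ has dimension $s-1$.

A coordinate with column $Q$ lies in $\supp(\cD)\setminus\supp(\cD_0)$ if and only if $c\mapsto c(Q)$ is a non-zero linear form on $\cD$ that vanishes on $\cD_0$. The only such form is $c\mapsto c(P)$, so this happens if and only if $Q=P$. Applying \eqref{eq:plotkin} to $\cD$ and to $\cD_0$, we obtain
\[
2^{s-1}\mu(P)=\sum_{c\in\cD}\wt(c)-2\sum_{c\in\cD_0}\wt(c).
\]
The right-hand side is divisible by $2^e$.
\end{proof}

For the characterization of optimal codes we will also use Plotkin's $(u\mid u+v)$ construction.

\begin{lemma}\label{lem:double}
Let $\cC$ be $\Delta$-divisible and let $X$ be the support of a non-zero codeword. Then $\cC^X$ is $\Delta/2$-divisible, and
\[
\{(u,u+v)\mid u\in\cC^X,\ v\in\cC_X\}
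\]
is a $\Delta$-divisible code of length $2|X|$ and dimension $\dim\cC^X+\dim\cC_X$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the product of any two codewords has weight divisible by $\Delta/2$. Let $X=\supp(b)$, let $u$ be the restriction of $c\in\cC$ and let $v\in\cC_X$. Then $\wt(u)=\wt(b*c)$ and $\wt(u*v)=\wt(c*v)$ are divisible by $\Delta/2$. Hence
\[
\wt(u)+\wt(u+v)=2\wt(u)+\wt(v)-2\wt(u*v)
\]
is divisible by $\Delta$. The length and dimension are clear.
\end{proof}

\section{Overview of Existing Bounds}\label{sec:overview}

\subsection{Upper Bounds}

A $4$-divisible code is self-orthogonal by \eqref{eq:sum}, so $K_e(n)\leq n/2$ for all $e\geq2$. A bound that improves as $e$ grows is due to Ward. We state a special case.

\begin{theorem}[\cite{ward92}]\label{thm:ward}
Let $q=2^f$. If all non-zero weights of a $k$-dimensional linear code over $\F_q$ lie in $\{\Delta,2\Delta,\ldots,m\Delta\}$, then $fk\leq m(e+f)$. In particular,
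\[
K_e(n)\leq (e+1)\left\lfloor \frac{n}{2^e}\right\rfloor .
\]
\end{theorem}

The first inequality is attained by direct sums of $m$ binary simplex codes of dimension $e+1$. Their length, however, is almost twice their largest weight, so they do not come close to the second inequality. For triply even codes, Theorem \ref{thm:ward} again gives the rate $1/2$.

\subsection{Constructions}

\begin{example}\label{ex:RM}
The direct sum of $t$ copies of $\RM(1,e+1)$ is $2^e$-divisible. It has length $2^{e+1}t$ and dimension $(e+2)t$.
\end{example}

\begin{example}\label{ex:simplex}
Replace one summand in Example \ref{ex:RM} by the simplex code of dimension $e+1$, or by the two-fold repetition of the simplex code of dimension $e$. This gives $2^e$-divisible codes of length $2^{e+1}t-z$ and dimension $(e+2)t-z$, for $z=1$ and $z=2$ respectively.
\end{example}

The classification in \cite{bm} shows that $K_3(48)=15$, in agreement with Example \ref{ex:RM}. Liu \cite{liu} treats all $e\geq3$, assuming that a certain non-zero weight occurs, and verifies this assumption for short triply even codes of maximum dimension. These results leave the following problem.

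\begin{problem}\label{prob}
Let $e\geq3$. Does every $2^e$-divisible code have rate at most $(e+2)/2^{e+1}$? If so, are the codes of Example \ref{ex:RM} the only ones with this rate?
\end{problem}

We will answer both questions in the affirmative.

\section{New Bounds}\label{sec:new}

We use the theorem of Brace and Daykin in the following form. Passing to complements gives its usual statement for non-trivial $r$-wise intersecting families.

\begin{theorem}[\cite{bd}]\label{thm:BD}
Let $k>r\geq2$, and let $\cF$ be a family of subsets of $[k]$ whose union is $[k]$. Suppose that $T_1\cup\cdots\cup T_r\neq[k]$ for all $T_1,\ldots,T_r\in\cF$, not necessarily distinct. Then
\[
|\cF|\leq (r+2)\,2^{k-r-1}.
\]
\end{theorem}

For an integer $s$ we define
\[
\varphi(s)=\begin{cases}1&\text{if } s\leq2,\\[2pt] (s+1)/2^s&\text{if } s\geq3.\end{cases}
\]
This function is non-increasing. Our first bound holds for every binary code, divisible or not.

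\begin{theorem}\label{thm:sep}
For any $[n,k]$ code $\cC$ we have
\[
k\leq\sum_{P\in S}\varphi(\sigma(P)).
\]
If equality holds, then $\cC$ contains a word whose support is $\supp(\cC)$.
\end{theorem}

\begin{proof}
For each $a\in\F_2^k$ we define a linear order on $S^+$. Given distinct points $P$ and $Q$, let $i$ be the first index with $P_i\neq Q_i$, and declare that $Q$ precedes $P$ if $Q_i=a_i$. This is the lexicographic order of the translates $P+a$.

Call $P\in S^+$ a \emph{pivot} for $a$ if it is not in the affine hull of its predecessors. The affine hull of the empty set is empty, so the first point is a pivot. The pivots for $a$ form an affine basis of $\aff(S^+)=\F_2^k$, and hence there are exactly $k+1$ of them. Let $\pi(P)$ be the proportion of $a\in\F_2^k$ for which $P$ is a pivot. Averaging over $a$ gives
\begin{equation}\label{eq:average}
k+1=\pi(0)+\sum_{P\in S}\pi(P).
\end{equation}

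We claim that $\pi(P)\leq\varphi(\sigma(P))$ for every $P\in S$. This is clear if $\sigma(P)\leq 2$, so assume that $r=\sigma(P)-1\geq2$. Note that $r<k$. The sets
\[
B_i=\{Q\in S^+\mid Q_j=P_j\text{ for all }j<i,\text{ and }Q_i\neq P_i\},\qquad i\in[k],
\]
some of which may be empty, are disjoint and have union $S^+\setminus\{P\}$. The points of $B_i$ precede $P$ exactly when $a_i\neq P_i$. The predecessors of $P$ therefore form the set $\bigcup_{i\in T}B_i$, where $T=\{i\mid a_i\neq P_i\}$. As $a$ runs through $\F_2^k$, the set $T$ runs once through all subsets of $[k]$. It follows that $\pi(P)=|\cF|/2^k$, where
\[
\cF=\Big\{T\subseteq[k]\ \Big|\ P\notin\aff\Big(\bigcup_{i\in T}B_i\Big)\Big\}.
\]
Equivalently, $T\in\cF$ if and only if some affine function $h\colon\F_2^k\to\F_2$ satisfies $h(P)=1$ and vanishes on $B_i$ for all $i\in T$.

We now check the two hypotheses of Theorem \ref{thm:BD}. The function $h(x)=1+x_i+P_i$ equals $1$ at $P$ and vanishes on $B_i$. Thus $\{i\}\in\cF$ for every $i$, and the union of $\cF$ is $[k]$.

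Next, suppose that $T_1,\ldots,T_r\in\cF$ have union $[k]$. Let $h_1,\ldots,h_r$ be corresponding affine functions, and let $c_1,\ldots,c_r\in\cC$ be their linear parts. Any $Q\in S^+\setminus\{P\}$ lies in some $B_i$, and $i$ lies in some $T_j$. Then $h_j(Q)=0$ and $h_j(P)=1$, so that $c_j(Q)\neq c_j(P)$. The subcode $\langle c_1,\ldots,c_r\rangle$ therefore separates $P$, which contradicts $\sigma(P)=r+1$.

Theorem \ref{thm:BD} now gives $\pi(P)\leq(r+2)/2^{r+1}=\varphi(\sigma(P))$, as claimed. The bound follows from \eqref{eq:average} and $\pi(0)\leq1$.

If equality holds, then $\pi(0)=1$. For $a=(1,\ldots,1)$ the point $0$ comes last, so $0\notin\aff(S)$. Hence there is an affine function $h$ that vanishes on $S$ and has $h(0)=1$. Then $1+h$ is a linear form that equals $1$ on $S$, and this is the required codeword.
\end{proof}

For divisible codes, Lemma \ref{lem:sep} lets us replace the separation numbers by the multiplicity type.

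\begin{theorem}\label{thm:main}
Let $e\geq2$, and let $\cC$ be a $2^e$-divisible $[n,k]$ code of multiplicity type $(n_0,n_1,\ldots)$. Then
\begin{equation}\label{eq:main}
k\ \leq\ \sum_{i\geq0}n_i\,\varphi(e+1-i)\ \leq\ \frac{e+2}{2^{e+1}}\,n.
\end{equation}
If $e\geq3$ and $k=(e+2)n/2^{e+1}$, then $\cC$ is projective and contains $\one$.
\end{theorem}

\begin{proof}
The first inequality follows from Theorem \ref{thm:sep}, Lemma \ref{lem:sep} and the monotonicity of $\varphi$.

For every integer $s$ we have $2^s\varphi(s)\leq\max\{4,s+1\}$. Taking $s=e+1-i$ and using $e\geq2$, we get
\begin{equation}\label{eq:local}
\varphi(e+1-i)\leq\frac{e+2}{2^{e+1}}\,2^i\qquad\text{for all } i\geq0.
\end{equation}
Together with \eqref{eq:type}, this proves the second inequality.

If $e\geq3$ and $i\geq1$, then $\max\{4,e+2-i\}<e+2$, so \eqref{eq:local} is strict. Equality throughout \eqref{eq:main} thus forces $n_i=0$ for $i\geq1$ and $n_0=n$, which means that $\cC$ is projective. It also forces equality in Theorem \ref{thm:sep}, and so $\one\in\cC$.
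\end{proof}

By Example \ref{ex:RM}, the largest rate of a $2^e$-divisible code is exactly $(e+2)/2^{e+1}$ for every $e\geq2$. In particular, the largest rate of a triply even code is $5/16$.

\begin{example}
The first inequality in \eqref{eq:main} is also sharp for codes with repeated coordinates. Let $0\leq i\leq e-2$, and repeat each coordinate of $\RM(1,e+1-i)$ exactly $2^i$ times. The result is $2^e$-divisible with $n_i=2^{e+1-i}$, and its dimension is $e+2-i=n_i\,\varphi(e+1-i)$.
\end{example}

\begin{remark}
The even-weight code shows that Theorem \ref{thm:main} does not extend to $e=1$. For $e=2$ we recover $k\leq n/2$, which is attained by every doubly even self-dual code. The characterization below therefore needs $e\geq3$.
\end{remark}

Table \ref{table} compares the new bound with Ward's bound and with the codes of Examples \ref{ex:RM} and \ref{ex:simplex}.

\begin{table}[ht]
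\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Delta$ & $n$ & Construction & Theorem \ref{thm:ward} & Theorem \ref{thm:main}\\ \hline
8 & 48 & 15 & 24 & 15\\
8 & 63 & 19 & 28 & 19\\
8 & 64 & 20 & 32 & 20\\
8 & 96 & 30 & 48 & 30\\
16 & 96 & 18 & 30 & 18\\
16 & 128 & 24 & 40 & 24\\
32 & 256 & 28 & 48 & 28\\
64 & 1024 & 64 & 112 & 64\\ \hline
\end{tabular}
\end{center}
\caption{Lower and upper bounds on the largest dimension of a binary $\Delta$-divisible code of length $n$.}\label{table}
\end{table}

\subsection{Characterization}

We call a $\Delta$-divisible $[n,k]$ code \emph{optimal} if $k=(e+2)n/(2\Delta)$. We first determine the restriction of an optimal code to a minimal codeword.

\begin{lemma}\label{lem:opt}
Let $e\geq3$, let $\cC$ be optimal and let $X$ be the support of a non-zero word $b\in\cC$. Then
\begin{equation}\label{eq:pair}
\dim\cC^X+\dim\cC_X=\frac{(e+2)|X|}{\Delta}.
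\end{equation}
If $b$ is minimal, then $|X|=\Delta$ and $\cC^X$ is equivalent to $\RM(1,e)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main}, the code $\cC$ is projective and contains $\one$. So $\overline X$ is the support of the codeword $\one+b$. Applying Theorem \ref{thm:main} to the codes of Lemma \ref{lem:double}, we obtain
\[
\dim\cC^X+\dim\cC_X\leq\frac{(e+2)|X|}{\Delta},\qquad
\dim\cC^{\overline X}+\dim\cC_{\overline X}\leq\frac{(e+2)|\overline X|}{\Delta},
\]
where the second inequality is trivial if $\overline X$ is empty. By \eqref{eq:rank}, the left-hand sides add up to $2k$. By optimality, so do the right-hand sides. This proves \eqref{eq:pair}.

Now let $b$ be minimal. The code $\cC^X$ is $2^{e-1}$-divisible and $e-1\geq2$, so \eqref{eq:pair} and Theorem \ref{thm:main} give
\[
\frac{(e+2)|X|}{\Delta}-1=\dim\cC^X\leq\frac{(e+1)|X|}{\Delta}.
\]
Hence $|X|\leq\Delta$, and therefore $|X|=\Delta$ and $\dim\cC^X=e+1$. As $\cC^X$ is projective and contains the all-one vector, it is equivalent to $\RM(1,e)$.
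\end{proof}

Thus an optimal code is spanned by its words of weight $\Delta$. Codes with this property were classified by Kiermaier and Kurz \cite{kk}, but in our situation a direct argument is short.

\begin{theorem}\label{thm:char}
Let $e\geq3$. A $2^e$-divisible code is optimal if and only if it is equivalent to a direct sum of copies of $\RM(1,e+1)$.
\end{theorem}

\begin{proof}
These direct sums are optimal by Example \ref{ex:RM}. For the converse, let $\cC$ be optimal. We show that $\cC$ has a direct summand equivalent to $\RM(1,e+1)$. The complementary summand is then optimal or has length $0$, and the theorem follows by induction on $n$.

Fix a minimal codeword $b$ with support $X$. By Lemma \ref{lem:opt}, we have $|X|=\Delta$ and we may identify $\cC^X$ with $\RM(1,e)$. A \emph{lift} of $u\in\cC^X$ is a word of $\cC$ whose restriction to $X$ is $u$. For non-constant $u$, we first observe:
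\begin{quote}
$(\ast)$ The support of any lift of $u$ contains the support of a lift of $u$ that has exactly $\Delta/2$ non-zero entries outside $X$.
\end{quote}
Indeed, write the given lift as a sum of minimal codewords with disjoint supports. Each of them restricts to a word of $\RM(1,e)$ whose support lies in $\supp(u)$, that is, to $0$ or to $u$. So one of them is a lift of $u$. It has weight $\Delta$ by Lemma \ref{lem:opt}, and $u$ has weight $\Delta/2$. This proves $(\ast)$.

Fix a non-constant $u\in\cC^X$. Let $c_1$ be a lift as in $(\ast)$, and let $U_1=\supp(c_1)\setminus X$. The word $c_1+b+\one$ is another lift of $u$, and it vanishes on $U_1$. Applying $(\ast)$ to it gives a lift $c_2$ for which $U_2=\supp(c_2)\setminus X$ has size $\Delta/2$ and is disjoint from $U_1$. Then $c_1+c_2$ has support $U_1\cup U_2$, so
\[
Z=X\cup U_1\cup U_2=\supp(b+c_1+c_2)
\]
is the support of a codeword of weight $2\Delta$.

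Let $v\in\cC^X\setminus\langle\one,u\rangle$. Choose a lift $c$ of $v$ as in $(\ast)$, and put $V=\supp(c)\setminus X$. For $j=1,2$, the number
\[
\wt(c*c_j)=\wt(u*v)+|V\cap U_j|=\frac{\Delta}{4}+|V\cap U_j|
\]
is divisible by $\Delta/2$, by \eqref{eq:sum}. Hence $|V\cap U_j|\geq\Delta/4$ for both $j$. Since $|V|=\Delta/2$, it follows that $V\subseteq U_1\cup U_2$, and so $c\in\cC_Z$.

The words $v$ outside the proper subspace $\langle\one,u\rangle$ span $\cC^X$. Thus the restriction map $\cC_Z\to\cC^X$ is surjective. Its kernel contains $c_1+c_2\neq0$, so $\dim\cC_Z\geq e+2$. On the other hand, \eqref{eq:pair} gives $\dim\cC^Z+\dim\cC_Z=2(e+2)$. As $\cC_Z\subseteq\cC^Z$, the two codes are equal and have dimension $e+2$.

It follows that $\cC=\cC_Z\oplus\cC_{\overline Z}$. The code $\cC_Z=\cC^Z$ is a projective $[2^{e+1},e+2]$ code that contains the all-one vector, so it is equivalent to $\RM(1,e+1)$.
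\end{proof}

This settles Problem \ref{prob}. It also determines $K_e(n)$ up to an additive constant for all $n$, and exactly in three residue classes.

\begin{corollary}\label{cor:exact}
Let $e\geq3$. For every $n$ we have
\[
(e+2)\left\lfloor\frac{n}{2^{e+1}}\right\rfloor\leq K_e(n)\leq\frac{(e+2)n}{2^{e+1}}.
\]
Moreover, $K_e(2^{e+1}t-z)=(e+2)t-z$ for all $t\geq1$ and $z\in\{0,1,2\}$.
\end{corollary}

\begin{proof}
The lower bounds come from Examples \ref{ex:RM} and \ref{ex:simplex}, with zero coordinates added where needed. The upper bounds follow from Theorem \ref{thm:main}, except when $z=2$.

In that case, take a $2^e$-divisible $[2^{e+1}t-2,k]$ code, append two zero coordinates and adjoin the vector $\one$. The result is a $2^e$-divisible $[2^{e+1}t,k+1]$ code with a repeated column. It is not optimal, so $k+1\leq(e+2)t-1$.
\end{proof}

\section{Further Consequences}\label{sec:further}

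\subsection{Schur Powers}

The Schur power $\cC^{*r}$ is the span of all products of $r$ words of $\cC$. Since $c*c=c$, it also contains the non-empty products of fewer than $r$ words. Randriambololona's Singleton-type bound \cite{randriam} holds over any field. For a code of full support, it implies $r(k-1)<n$ whenever $\cC^{*r}$ has minimum distance at least $r$. In the binary case, we show that the rate of a projective code decays exponentially in $r$ as soon as this distance is at least $2$.

\begin{corollary}\label{cor:schur}
Let $r\geq2$, let $\cC$ be an $[n,k]$ code and let $d$ be the minimum distance of $\cC^{*r}$. Then
\[
k\leq n\cdot\max\left\{\frac1d,\ \frac{r+2}{2^{r+1}}\right\}.
\]
If $\cC$ is projective and $d\geq2$, then $k\leq(r+2)n/2^{r+1}$. The latter bound is attained by direct sums of copies of $\RM(1,r+1)$.
\end{corollary}

\begin{proof}
Suppose that $P\in S$ is separated by $\langle c_1,\ldots,c_s\rangle$ with $s\leq r$. The product of the vectors $c_j+(1+c_j(P))\one$, for $j\in[s]$, is the indicator vector of the coordinates with column $P$. Since $c_j(P)=1$ for some $j$, its expansion has no constant term. It therefore lies in $\cC^{*r}$, and $\mu(P)\geq d$.

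Thus each $P\in S$ satisfies $\mu(P)\geq d$ or $\sigma(P)\geq r+1$. In the first case $\varphi(\sigma(P))\leq\mu(P)/d$, and in the second $\varphi(\sigma(P))\leq(r+2)/2^{r+1}$. If $\cC$ is projective and $d\geq2$, only the second case occurs. Both bounds now follow from Theorem \ref{thm:sep}. Finally, $\RM(1,r+1)^{*r}$ is the even-weight code, which has minimum distance $2$.
\end{proof}

The words of a Reed--Muller code of weight less than $2.5$ times the minimum distance were classified in \cite{kt,kta}. The next statement restricts the support of a word of any weight.

\begin{corollary}\label{cor:RM}
Let $m>r\geq2$, and let $g\colon\F_2^m\to\F_2$ be a non-zero polynomial function of degree at most $m-r-1$ and of weight $w$. Then the support of $g$ lies in an affine subspace of dimension at most
\[
\frac{(r+2)w}{2^{r+1}}-1.
\]
This is sharp whenever $w=2^{r+1}t$ for an integer $t$ with $m\geq(r+2)t-1$.
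\end{corollary}

\begin{proof}
Let $\cC$ be the restriction of $\RM(1,m)$ to $\supp(g)$. It is a projective code of length $w$ and of dimension $1+\dim\aff(\supp(g))$. A polynomial of degree less than $m$ sums to zero over $\F_2^m$, so every word of $\cC^{*r}$ has even weight. Corollary \ref{cor:schur} gives the bound.

For sharpness, split $(r+2)t$ affinely independent points into $t$ groups of size $r+2$. Their affine hulls are disjoint subspaces of dimension $r+1$, and we take $g$ to be the indicator function of their union.
\end{proof}

\subsection{Other Fields}

\begin{corollary}\label{cor:q}
Let $q=2^f$ and $e+f\geq3$. A linear code over $\F_q$ of length $n$ and dimension $k$, with all weights divisible by $\Delta=2^e$, satisfies
\[
k\leq\frac{e+f+1}{f}\cdot\frac{q-1}{q}\cdot\frac{n}{\Delta}.
\]
\end{corollary}

\begin{proof}
Concatenation with the binary simplex code of dimension $f$ multiplies every weight by $q/2$. It gives a $2^{e+f-1}$-divisible binary $[(q-1)n,fk]$ code, to which Theorem \ref{thm:main} applies.
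\end{proof}

This improves the rate given by Theorem \ref{thm:ward} when $e+f+1>q$. If $\Delta=q^r$, then the $q$-ary simplex code of dimension $r+1$ is $\Delta$-divisible and has rate $(r+1)(q-1)/(q\Delta-1)$. In this case Corollary \ref{cor:q} is therefore sharp up to a factor $1+1/(e+f)$.

Our results do not give the exact value of $K_e(n)$ for every $n$, and they do not cover fields of odd order. For $q\geq3$, it would be interesting to know whether the simplex code has the largest rate among all $q^r$-divisible codes over $\F_q$.

\end{document}
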